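\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exas}[thm]{Examples}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\vp}{\varphi}
\newcommand{\E}{\mathcal{E}}

\title[Solitons conformal to a product]{Ricci solitons and quasi-Einstein metrics conformal to a product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C25; Secondary: 53C18, 53C50, 83C20.}
\keywords{conformal change, Ricci soliton, quasi-Einstein metric, warped product}

\begin{document}
\begin{abstract}
K\"uhnel and Rademacher described the Einstein metrics that are conformal
to a pseudo-Riemannian product. We extend their theorem to the equation
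$\Ric+\nabla^2F-\mu\,dF^2=\lambda g$ with an arbitrary function $\lambda$
and a constant $\mu\ge -1/(n-2)$. This covers gradient Ricci solitons,
quasi-Einstein metrics and Einstein's equations with a scalar field.
No symmetry is assumed. Locally there are five types of solutions, and
an example shows that the bound on $\mu$ cannot be relaxed. If one factor
is a curve, one of the types is only reduced to a problem on a surface.
As a consequence, a Ricci soliton or quasi-Einstein metric conformal to a
product of compact Riemannian manifolds is a warped product of them.
\end{abstract}
\maketitle

\section{Introduction and notations}

Let $(M_1,g_1)$ and $(M_2,g_2)$ be connected $C^\infty$ pseudo-Riemannian
manifolds of dimensions $n_1,n_2$, where $n=n_1+n_2\ge3$. Unmarked operators
refer to the {\sf product metric} $g=g_1+g_2$. We put
$$p_1=n_1-1,\quad p_2=n_2-1,\quad N=p_1+p_2=n-2,\quad R=R_1+R_2=\Ric/N.$$
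The differential splits as $d=d_1+d_2$. Indices $i,j$ belong to $M_1$ and
indices $\alpha,\beta$ to $M_2$; on functions they denote covariant
derivatives. Products of $1$-forms are symmetric products, and $T^\circ$
is the trace-free part of $T$. A function is {\sf concircular} if its
Hessian is a pointwise multiple of the metric.

\medskip
A metric $\ol g$ is {\sf generalized quasi-Einstein} if
\begin{equation}\label{qe}
\ol\Ric+\ol\nabla^2F-\mu\,dF^2=\lambda\,\ol g
\end{equation}
for functions $F,\lambda$ and a constant $\mu$. For $\mu=0$ this is a
{\sf gradient almost soliton}. If $\lambda$ is constant, it is a
{\sf gradient Ricci soliton} for $\mu=0$ and a {\sf quasi-Einstein metric}
for $\mu>0$. We look for all solutions of the form $\ol g=f^{-2}g$ with
$f>0$. The Main Theorem of \cite{KR} is the case of constant $F$.

\medskip
Our classification is local. Whenever it matters whether a tensor vanishes,
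we pass to a smaller product domain on which it vanishes everywhere or
nowhere. The conclusions then hold near each point of an open dense set.
Such points are called {\sf generic}.

\section{Generalized quasi-Einstein metrics: Basic equations}

A well-known conformal change removes the Hessian from Equation~\ref{qe},
compare \cite{Ca} and \cite[Cor.~2.6]{KR}.

\begin{lem}\label{frame}
Let $\mu\ge-1/N$, $h=e^\ell=fe^{F/N}$ and $\vp=\sqrt{1+N\mu}\,F/N$. Then
$\ol g=f^{-2}g$ satisfies Equation~\ref{qe} for some $\lambda$ if and only if
\begin{equation}\label{E}
\nabla^2\ell+d\ell^2-d\vp^2+R=\Lambda g
\end{equation}
for some function $\Lambda$. Equivalently, $\wh g=h^{-2}g$ satisfies the
scalar field equation $\wh\Ric=N\,d\vp^2+V\wh g$. In this case
\begin{equation}\label{V}
V=h^2\big(N\Lambda+\Delta\ell-N|d\ell|^2\big),\qquad dV=2\,\wh\Delta\vp\;d\vp .
\end{equation}
For any real $s$ and $\psi=\ell-s\vp$ we have
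\begin{equation}\label{lambda}
\lambda_s:=e^{2\psi}\big(N\Lambda+\Delta\psi-N\langle d\psi,d\ell\rangle\big)
=e^{-2s\vp}\big(V-s\wh\Delta\vp\big).
\end{equation}
If $\mu>-1/N$ and $s=(1+N\mu)^{-1/2}$, then $f=e^\psi$ and $\lambda=\lambda_s$.
\end{lem}

\begin{proof}
With $\psi=\log f$ the standard formulas are
\begin{align*}
\ol\Ric&=\Ric+N(\nabla^2\psi+d\psi^2)+(\Delta\psi-N|d\psi|^2)g,\\
\ol\nabla^2F&=\nabla^2F+2\,d\psi\,dF-\langle d\psi,dF\rangle g.
\end{align*}
Since $F=N(\ell-\psi)$, the left side of (\ref{qe}) equals $N$ times the left
side of (\ref{E}) plus $(\Delta\psi-N\langle d\psi,d\ell\rangle)g$. The same
formulas for $\wh g$ give $V$ and
$\wh\Delta\vp=h^2(\Delta\vp-N\langle d\ell,d\vp\rangle)$, hence (\ref{lambda}).
The formula for $dV$ is the contracted Bianchi identity of $\wh g$.
\end{proof}

For $s\ne0$ let $\E_s$ be the span of $e^{2s\vp}$ and $e^{2\vp/s}$. If
$s^2=1$, the second function is replaced by $\vp e^{2s\vp}$.

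\begin{cor}\label{potential}
If $s\neq 0$ and $\lambda_s$ is constant, then $V=V(\vp)\in\E_s$ and
$2\wh\Delta\vp=V'(\vp)$. If in addition $g$ is Riemannian, then $\wh g$ and
$\vp$ are real analytic.
\end{cor}

\begin{proof}
Equations \ref{V} and \ref{lambda} give
\begin{equation}\label{mono}
d\big(e^{-2\vp/s}\wh\Delta\vp\big)=-2\lambda_s\,e^{2(s-1/s)\vp}d\vp,
\end{equation}
and we integrate. In harmonic coordinates the equations for $\wh\Ric$ and
$\wh\Delta\vp$ form an analytic elliptic system, as in \cite{DK}.
\end{proof}

\begin{lem}\label{conc}
Let $n_1\ge2$, $\nabla^2x=\sigma_1g_1$ and $dx\ne0$. Then $A=|dx|^2$ and
$\sigma_1$ are functions of $x$ with $A'=2\sigma_1$, and a concircular
function of $x$ is affine in $x$. If $R_1=\rho_1g_1+u(x)dx^2$, then
\begin{align}
\rho_1&=-uA-p_1\sigma_1'/N,\label{R1}\\
\rho_1'&=2u\sigma_1-\sigma_1''/N,\label{R2}\\
u'A+4u\sigma_1&=-(p_1-1)\sigma_1''/N.\label{R3}
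\end{align}
\end{lem}

\begin{proof}
The first claims follow from $dA=2\sigma_1dx$ and $(dx^2)^\circ\ne0$. The Ricci
identity $\Ric(\nabla x,\cdot)=-p_1d\sigma_1$ is (\ref{R1}). The contracted
Bianchi identity reads $(p_1-1)\rho_1'=u'A+2(p_1+1)u\sigma_1$. Together with the
derivative of (\ref{R1}) it gives (\ref{R2}) and (\ref{R3}).
\end{proof}

On $M_2$ the corresponding symbols are $y,\sigma_2,B,\rho_2,v$. Where $A\ne0$
one has Brinkmann's normal form $g_1=dx^2/A+Ag_*$, see \cite[Sect.~2]{KR}.
If $R_1$ is as in the lemma, then $g_*$ is Einstein.

\section{Products conformal to generalized quasi-Einstein metrics: Main Theorem}

Einstein metrics conformal to a product were studied by Wong \cite{Wo},
Cleyton \cite{Cl}, and K\"uhnel and Rademacher \cite[Thm.~3.2]{KR}. For
non-constant $F$ the results known to us start from a special form of the
metric. Borges and Tenenblat \cite{BT} treat almost solitons with $f$
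depending on one factor. Anabal\'on \cite{An} integrates the scalar field
equation for a $4$-dimensional ansatz with two Killing fields. Firester and
Tsiamis \cite{FT} classify toric Ricci solitons, not necessarily gradient,
that are conformal to a product of surfaces, provided $f$ is homogeneous or
one surface has constant curvature. We assume nothing about $f$, $F$ or the
factors. Two cases can be settled by the separation of variables used in
\cite{KR}, and we take them first.

\begin{pro}\label{easy} {\rm (The separable cases)}

Let $(\ell,\vp)$ solve Equation~\ref{E}. If $\ell_{i\alpha}=0$, the solution is of

\smallskip\noindent
{\sc Type I.} $\ell=\ell^{(1)}+\ell^{(2)}$ and $\vp=\vp^{(1)}+\vp^{(2)}$ are sums of
functions on $M_1$ and $M_2$ with
$d\ell^{(1)}\otimes d\ell^{(2)}=d\vp^{(1)}\otimes d\vp^{(2)}$, and for one constant
$\Lambda$
$$\nabla^2\ell^{(r)}+(d\ell^{(r)})^2-(d\vp^{(r)})^2+R_r=\Lambda g_r\qquad(r=1,2).$$

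If $\ell_{i\alpha}\ne0$ and $\omega=\vp-\gamma\ell$ is a function on $M_2$ for a
constant $\gamma$, it is of

\smallskip\noindent
{\sc Type II.} There are a non-constant function $a$ on $M_1$, a function $b$ on
$M_2$ and constants $k,C,\kappa$ such that one of the following holds.

{\rm (a)} $\gamma^2\ne1$, $b$ is non-constant, $h=(a+b)^ce^{c\gamma\omega}$ with
$c=1/(1-\gamma^2)$, and
\begin{gather*}
\nabla^2a=(C-ka-\kappa a^2/c)g_1,\qquad \nabla^2b=(C+kb-\kappa b^2/c)g_2,\\
R_1=(p_1k/N+\kappa a)g_1,\qquad
R_2+c(\gamma\nabla^2\omega-d\omega^2)=(p_1k/N-ck+\kappa b)g_2 .
\end{gather*}
Here $\kappa=0$, except possibly if $(n_1,n_2,c)=(2,1,2)$, or if
$(n_1,n_2,c)=(2,2,1)$ and $\vp$ is constant.

{\rm (b)} $\gamma=\pm1$, $\gamma\vp=(a+b)/w$ and $h=we^{\gamma\vp}$ with a
non-constant function $w$ on $M_2$, and
\begin{gather*}
\nabla^2a=(C-ka)g_1,\qquad \nabla^2w=kwg_2,\\
R_1=(p_1k/N)g_1,\qquad \nabla^2b+wR_2=(C+kb-p_2kw/N)g_2 .
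\end{gather*}
\end{pro}

\begin{proof}
Let $\ell_{i\alpha}=0$ and, say, $n_1\ge2$. By (\ref{E}) the $g_1$-trace-free part
of $(d_1\vp)^2$ is constant along $M_2$. It determines $d_1\vp$ up to finitely
many choices, so $\vp_{i\alpha}=0$. The three blocks of (\ref{E}) now give Type~I.

In case (a) put $H=he^{-\gamma\vp}$ and
$\widetilde R_2=R_2+c(\gamma\nabla^2\omega-d\omega^2)$. Equation~\ref{E} becomes
$$c\nabla^2H+H(R_1+\widetilde R_2)=H\Lambda g .$$
Thus $H=a+b$, with $da,db\ne0$ because $\ell_{i\alpha}\ne0$. Differentiating each
diagonal block along the other factor shows $R_1=\rho_1g_1$ and
$\widetilde R_2=\widetilde\rho_2g_2$. Hence $\nabla^2a=\sigma_1g_1$,
$\nabla^2b=\sigma_2g_2$ and
$c(\sigma_1-\sigma_2)=(a+b)(\widetilde\rho_2-\rho_1)$. The mixed derivative gives
$d\rho_1=\kappa\,da$ and $d\widetilde\rho_2=\kappa\,db$ with a constant $\kappa$.
Define $k$ by $\rho_1-\widetilde\rho_2=ck+\kappa(a-b)$. Separation of variables
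gives the stated $\sigma_1,\sigma_2$. By (\ref{R1}), which is trivial for $n_1=1$,
we have $N\rho_1=p_1(k+2\kappa a/c)$. This yields the stated $R_1$ and
$\kappa(Nc-2p_1)=0$. If $\kappa\ne0$, then $n_1=2$ by Schur's lemma, and $Nc=2$.
Since $c\notin(0,1)$, only $N=1,2$ remain. For $N=2$ we get $\gamma=0$ and
$(d\omega^2)^\circ=0$ on the surface $M_2$, so $\vp$ is constant.

In case (b) put $w=he^{-\gamma\vp}$ and $H=\gamma w\vp$. Equation~\ref{E} becomes
$$\nabla^2H+(1-H/w)\nabla^2w+wR=w\Lambda g .$$
As before $H=a+b$ with $da,dw\ne0$, $R_1=\rho_1g_1$, $\nabla^2a=\sigma_1g_1$ and
$w\Lambda=\sigma_1+w\rho_1$. The derivative of the second block with respect to
$a$ is $-\nabla^2w/w=(\sigma_1'+w\rho_1')g_2$. A further derivative gives
$\sigma_1''=0$. So $\sigma_1=C-ka$, and the rest follows from (\ref{R1}).
\end{proof}

\begin{thm}\label{main} {\rm (Main Theorem)}

Let $\ol g=f^{-2}(g_1+g_2)$ satisfy Equation~\ref{qe} with $n\ge3$ and
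$\mu\ge-1/(n-2)$, and let $h=e^\ell$ and $\vp$ be as in Lemma~\ref{frame}. Near
every generic point the solution is of Type I, Type II, or one of the following
types. This holds up to the order of the factors, the sign of $\vp$ and additive
constants in $\ell$ and $\vp$.

\smallskip\noindent
{\sc Type III.} $R_1^\circ=0$ and $R_2^\circ=0$. There are solutions $H_1$ and
$H_2>0$ of the conformal Einstein equation $(\nabla^2H+HR)^\circ=0$, whose quotient
$t=H_1/H_2$ depends on both factors, and a function $\eta$ with $\eta,\eta''>0$,
such that
$$h=H_2\,\eta(t),\qquad d\vp=\sqrt{\eta''/\eta}\;dt .$$

\noindent
{\sc Type IV.} $n_1=n_2=2$, and for constants $0\le\delta<1$ and $c_0,c_1,c_2$
\begin{gather*}
h=(X+Y)|XY|^{(\delta-1)/2},\qquad \vp=\tfrac12\sqrt{1-\delta^2}\,\log|X/Y|,\\
g_1=\frac{|X|^{2\delta-2}}{A(X)}dX^2\pm A(X)dt_1^2,\qquad
X\frac{dA}{dX}=|X|^{2\delta}\Big(c_1X+c_0+\frac{c_2}X\Big),\\
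g_2=\frac{|Y|^{2\delta-2}}{B(Y)}dY^2\pm B(Y)dt_2^2,\qquad
Y\frac{dB}{dY}=|Y|^{2\delta}\Big(c_1Y-c_0+\frac{c_2}Y\Big).
\end{gather*}

\noindent
{\sc Type V.} $\ell$ and $\vp$ depend only on a concircular function $x$ on $M_1$
and a function $y$ on $M_2$ with parallel gradient, where $dx,dy\neq0$. Unless
$n_2=1$, the gradient of $x$ is parallel too. We have $R_1=\rho_1g_1+u(x)dx^2$,
$R_2=(\sigma_1\ell_x+\rho_1)g_2+v\,dy^2$ and
\begin{equation}\label{S}
\ell_{xx}=\vp_x^2-\ell_x^2-u,\qquad \ell_{xy}=\vp_x\vp_y-\ell_x\ell_y,\qquad
\ell_{yy}=\vp_y^2-\ell_y^2-v .
\end{equation}

Conversely, all data of Types I--V solve Equation~\ref{E}.
\end{thm}

{\sc Remarks:} (1) For constant $\vp$ only Type I and Type II(a) with $\gamma=0$
are needed. They are the two cases of \cite[Thm.~3.2]{KR}, and $\kappa\ne0$ gives
the extremal surfaces found there. These are also the endpoint $\delta=1$ of
Type IV.

(2) Type II(b) is the system of \cite[Thm.~2.1]{BT}. Up to signature and the
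logarithmic limits $\delta=0,\frac12$, Type IV is the static family of
\cite[Sect.~3.1]{An}. Four-dimensional solitons of Types I and III occur in
\cite{FT}. The new point is that the list is exhaustive.

(3) Suppose that the gradients of $t$, respectively $x$ and $y$, are not null. In
Type III the function $t$ is concircular for the Einstein metric $H_2^{-2}g$, so
$\ol g$ is a warped product over an interval. In Type V it is a warped product
over the $(x,y)$-surface. In both cases the fibre is Einstein and $F$ is a function
on the base. If $n_2\ge2$ in Type V, then $g$ splits off a flat plane, and the
solution is of Type I for this new splitting.

(4) We do not integrate the system (\ref{S}). In particular, if one factor is a
curve, we do not decide which warped products over a surface actually occur.

\begin{proof}
By Proposition~\ref{easy} we may assume that $\ell_{i\alpha}\ne0$, and that on no
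open set a function $\vp-\gamma\ell$ with constant $\gamma$ depends on one factor
only. In particular $d_1\vp\ne0\ne d_2\vp$.

\medskip
{\sc Step 1: Integrability conditions.}
Put $Q=\nabla^2\vp+2\,d\ell\,d\vp$ and $z=he^{\sqrt{-1}\vp}$, so that
$\nabla^2z=z(\Lambda g-R+\sqrt{-1}\,Q)$. On a product we have
$\nabla_\alpha z_{ij}=\nabla_jz_{i\alpha}$. Let $\equiv$ denote equality modulo
multiples of $g_{ij}$. After division by $z$, the real and imaginary parts give
$$\vp_\alpha Q_{ij}-\vp_jQ_{i\alpha}\equiv-\ell_\alpha R_{ij},\qquad
\nabla_\alpha(hQ_{ij})-\nabla_j(hQ_{i\alpha})\equiv h\vp_\alpha R_{ij}.$$
All identities of this step also hold with the factors interchanged. The skew
parts of the first identity and its counterpart show
$Q_{i\alpha}=q\vp_i\vp_\alpha$ for a function $q$. Put $T=Q-q\,d\vp^2$. Since
$\nabla_\alpha(h\vp_i\vp_j)-\nabla_j(h\vp_i\vp_\alpha)
=h(\vp_jQ_{i\alpha}-\vp_\alpha Q_{ij})$, we obtain
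\begin{equation}\label{T}
\begin{gathered}
\vp_\alpha T_{ij}\equiv-\ell_\alpha R_{ij},\\
h^{-1}\nabla_\alpha(hT_{ij})+\vp_i(q_\alpha\vp_j-q_j\vp_\alpha)
\equiv(\vp_\alpha-q\ell_\alpha)R_{ij}.
\end{gathered}
\end{equation}
Taking skew parts again gives $dq=q_1d_1\vp+q_2d_2\vp$ with functions $q_1,q_2$.
Moreover,
\begin{equation}\label{ein}
n_1\ge2\ \text{ and }\ R_1^\circ=0\quad\Longrightarrow\quad
T_{ij}\equiv0\ \text{ and }\ q_1=q_2 .
\end{equation}
Note that $q_1=q_2$ means $q=q(\vp)$.

\medskip
{\sc Step 2: One factor is not Einstein.}
Let $R_1^\circ\ne0$, so that $n_1\ge3$. By (\ref{T}) there is a function $\tau$ with
$\ell_\alpha=\tau\vp_\alpha$ and $T_{ij}\equiv-\tau R_{ij}$. Put
$\Theta=1-q\tau+\tau^2$. We have
\begin{equation}\label{mixed}
\ell_{i\alpha}=(\vp_i-\tau\ell_i)\vp_\alpha,\qquad
\vp_{i\alpha}=\big((q-\tau)\vp_i-\ell_i\big)\vp_\alpha .
\end{equation}
Differentiation of $\ell_\alpha=\tau\vp_\alpha$ along $M_1$ and the second line of
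(\ref{T}) give
$$d_1\tau=\Theta\,d_1\vp,\qquad
(q_2-q_1)\vp_\alpha\vp_i\vp_j\equiv(\tau_\alpha+\Theta\vp_\alpha)R_{ij}.$$
We claim that $d_1\ell$ is a multiple of $d_1\vp$, and that $n_2=1$ or
$R_2^\circ\ne0$.

If $q_1\ne q_2$, the second claim follows from (\ref{ein}) for $M_2$. Also
$R_1^\circ$ determines the direction of $d_1\vp$, since $n_1\ge3$. This direction is
therefore constant along $M_2$, and (\ref{mixed}) gives the first claim.

If $q_1=q_2$, then $d\tau=\Theta\,(d_1\vp-d_2\vp)$, where $\Theta$ is a function of
$\tau$ and $\vp$. A constant $\tau$ was excluded at the outset, so $\Theta\ne0$.
Exterior differentiation shows that $\vp_{i\alpha}$ is a multiple of
$\vp_i\vp_\alpha$, and (\ref{mixed}) gives the first claim. Suppose $n_2\ge2$ and
$R_2^\circ=0$. By (\ref{E}) and (\ref{ein}), the derivative of
$\ell_\alpha=\tau\vp_\alpha$ along $M_2$ is
$\vp_\alpha\tau_\beta=\Theta\vp_\alpha\vp_\beta$ modulo $g_{\alpha\beta}$. This
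contradicts $d_2\tau=-\Theta\,d_2\vp$, and both claims are proved.

By (\ref{mixed}) the direction of each of $d_1\vp,d_2\vp$ is now constant along the
other factor. Hence $\vp$ and $\ell$ depend only on one function $x$ on $M_1$ and one
function $y$ on $M_2$, and $\ell_{xy}\ne0$. Equation~\ref{E} gives
$$\ell_x\nabla^2x+R_1\equiv(\vp_x^2-\ell_x^2-\ell_{xx})\,dx^2 .$$
The $y$-derivative shows that $\nabla^2x$ is congruent to $dx^2$ times a function of
$x$. After a reparametrization $x$ is concircular, and then
$R_1=\rho_1g_1+u(x)dx^2$ with $u\ne0$. If $n_2=1$, we take arc length for $y$ and
obtain Type V. Otherwise the same argument applies to $M_2$. Then (\ref{E}) is
equivalent to (\ref{S}) together with
\begin{equation}\label{C}
\sigma_1\ell_x+\rho_1=\sigma_2\ell_y+\rho_2 .
\end{equation}
Proposition~\ref{key} below shows $\sigma_1=\sigma_2=0$, which is Type V again.

\medskip
{\sc Step 3: $R_1=\rho_1g_1$ and $R_2=\rho_2g_2$.}
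Say $n_1\ge2$. By (\ref{ein}) we have $q=q(\vp)$, and $T$ is a combination of $g_1$
and $g_2$. If $G(\vp)$ solves $G''+qG'+G=0$, then
$$\nabla^2(hG)=hG\,(\Lambda g-R)+hG'\,T .$$
Thus two independent solutions $G_1$ and $G_2>0$ give functions
$H_r=hG_r=a_r+b_r$, with $a_r$ concircular on $M_1$ and $b_r$ concircular on $M_2$.
The quotient $t=H_1/H_2$ is a reparametrization of $\vp$, and $h=H_2\eta(t)$ for
some $\eta$. Therefore
$$\nabla^2h=\eta'\nabla^2H_1+(\eta-t\eta')\nabla^2H_2+H_2\eta''dt^2 .$$
Define $L_r$ by $\nabla^2H_r+H_rR=L_rg_1$ modulo $g$. Equation~\ref{E} becomes
\begin{equation}\label{L}
d\vp^2=(\eta''/\eta)\,dt^2,\qquad \eta'L_1+(\eta-t\eta')L_2=0 .
\end{equation}
In particular $\eta''>0$, and $L_1=L_2=0$ means Type III.

Suppose $da_1\wedge da_2\ne0$. By (\ref{R1}), $\rho_1$ is a function of $a_1$ and also
of $a_2$, hence constant. On a slice $M_1\times\{\text{point}\}$ we then have
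$L_r=C_0H_r+C_r$ with constants $C_0,C_1,C_2$, and $H_2,t$ are independent there.
So (\ref{L}) gives $C_0=0$ and, after differentiation, $(C_1-tC_2)\eta''=0$. This
is Type III. The case $db_1\wedge db_2\ne0$ is the same.

Otherwise $a_1,a_2$ are affine in one concircular function $x$, by
Lemma~\ref{conc}. For $n_2=1$ this is Type V. For $n_2\ge2$ we get in the same way
$(H_1,H_2)=\mathbf v_0+x\mathbf v_1+y\mathbf v_2$ with constant vectors, where
$\mathbf v_1,\mathbf v_2\ne0$. After affine changes of $x$ and $y$ there are two
possibilities:
\begin{itemize}
\item $x,y>0$, and $h,\vp$ are homogeneous in $(x,y)$ of degrees $1$ and $0$. Put
$\epsilon=1$, $\xi=\log x$, $\zeta=\log y$.
\item $h,\vp$ depend on $x-y$ only. Put $\epsilon=0$, $\xi=x$, $\zeta=y$.
\end{itemize}
Write $h=e^{\epsilon(p_1\xi+p_2\zeta)/N}\chi(\xi-\zeta)$,
$\sigma_1=e^{\epsilon\xi}\hat\sigma_1(\xi)$ and
$\sigma_2=e^{\epsilon\zeta}\hat\sigma_2(\zeta)$. Equations \ref{C} and \ref{R1} hold
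with $u=v=0$ and give
\begin{equation}\label{F}
N(\hat\sigma_1+\hat\sigma_2)\,\chi'/\chi=p_1\hat\sigma_1'-p_2\hat\sigma_2' .
\end{equation}
Here $\chi'/\chi$ is not constant, since $\ell_{xy}\ne0$. The pairs
$(\hat\sigma_1,\hat\sigma_2)$ solving (\ref{F}) form a vector space closed under
differentiation. If one entry of a solution vanishes, so does the other. A constant
solution has $\hat\sigma_1+\hat\sigma_2=0$.

If $\hat\sigma_1+\hat\sigma_2=0$, both entries are constant and
$\rho_1-\rho_2=-\epsilon\hat\sigma_1$. Then $x,y$ (for $\epsilon=1$) or $1,x-y$ (for
$\epsilon=0$) solve the conformal Einstein equation, and we have Type III. So let
$\hat\sigma_1+\hat\sigma_2\ne0$.

Suppose $n\ge5$, say $p_1\ge2$. By (\ref{R3}) we have $\sigma_1''=0$, that is,
$\hat\sigma_1''+\epsilon\hat\sigma_1'=0$. Hence the same equation holds for
$\hat\sigma_2$. If $\epsilon=1$, the non-zero solution
$(\hat\sigma_1',\hat\sigma_2')=(C_1/x,C_2/y)$ of (\ref{F}) means $C_1h_x=C_2h_y$. Being
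homogeneous, $h$ is linear. If $\epsilon=0$, then $\hat\sigma_1'=-\hat\sigma_2'$ is
constant, and (\ref{F}) shows that $h=\chi$ is affine. Both contradict
$h_{xy}=h\vp_x\vp_y\ne0$.

Thus $n_1=n_2=2$. Now (\ref{F}) says that
$\hat\sigma_1+\hat\sigma_2=\chi(\xi-\zeta)\,\widetilde\chi(\xi+\zeta)$ for some function
$\widetilde\chi$. The mixed derivative shows that
$\chi''/\chi=\widetilde\chi''/\widetilde\chi$ is a constant $\nu^2$. The equation
$h_{\xi\zeta}=h\vp_\xi\vp_\zeta$ gives $\nu^2=\epsilon/4+\vp_\xi^2>\epsilon/4$. Take
$\nu>0$. Then $\chi=C_1e^{\nu(\xi-\zeta)}+C_2e^{\nu(\zeta-\xi)}$ with $C_1C_2\ne0$. Put
$$X=C_1e^{2\nu\xi},\qquad Y=C_2e^{2\nu\zeta},\qquad \delta=\epsilon/(2\nu).$$
Then $h,\vp$ are as in Type IV, and $\hat\sigma_1+\hat\sigma_2$ is a linear combination
of $X+Y$ and $1/X+1/Y$. Neither entry vanishes, so $AB\ne0$. Rescale $x,y$ so that
$dx=|X|^\delta dX/X$ and $dy=|Y|^\delta dY/Y$. Brinkmann's normal form with
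$dA=2\sigma_1dx$ and $dB=2\sigma_2dy$ gives Type IV.

\medskip
For the converse, the data of Types I, II and V satisfy the forms of (\ref{E})
derived above, and those of Type III satisfy (\ref{L}). In Type IV substitution
gives (\ref{S}) with $u=v=0$, and (\ref{F}).
\end{proof}

\begin{exas}\label{examples}\rm
(1) (The bound on $\mu$ is sharp.) Let $g_0$ be the flat metric of $\R^5$. For
$X,Y>0$ put $g_1=dX^2+X^{-2}g_0$, $g_2=dY^2+Y^{-2}g_0$ and
$$\ell=\frac15\log\frac{X^2+Y^2}{X^3Y^3},\qquad
\widetilde\vp=\frac15\log\frac{(X^2+Y^2)^2}{XY}.$$
Here $N=10$. The tensor $R_1$ has the eigenvalue $-X^{-2}$ on $\partial_X$ and
$-\frac35X^{-2}$ on $\R^5$, where $\nabla^2\ell$ has the eigenvalue $-\ell_X/X$.
Substitution gives
$$\nabla^2\ell+d\ell^2+d\widetilde\vp^2+R=-\tfrac25(X^2+Y^2)^{-1}g .$$
So for every $\mu<-1/N$ the functions $F=N\widetilde\vp/\sqrt{-1-N\mu}$ and
$f=e^{\ell-F/N}$ solve (\ref{qe}). Neither factor is Einstein or has a parallel
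vector field, and $\ell_{XY}\ne0$. This fits none of the five types, even if $\vp$
is allowed to be imaginary.

\medskip
(2) (A compact solution of Type IV.) Take $\delta=0$, $X=e^x$, $Y=e^y$,
$A=\cosh1-\cosh x$ and $B=\cosh1-\cosh y$. If $t_1$ has period $4\pi/\sinh1$, then
$dx^2/A+A\,dt_1^2$ closes up to a smooth metric on $S^2$, and so does $g_2$. Hence
$\ol g=(1+e^{y-x})^{-2}(g_1+g_2)$ with $F=x-y$ is a gradient almost soliton on
$S^2\times S^2$.
\end{exas}

\section{Products of two non-Einstein factors}

It remains to prove the statement used in Step 2. Example~\ref{examples}(1) shows
that it depends on $\vp$ being real.

\begin{pro}\label{key}
Let $p_1,p_2\ge2$, and let both factors be as in Lemma~\ref{conc} with $uv\ne0$. If
{\rm(\ref{S})} and {\rm(\ref{C})} hold with $\vp_x\vp_y\ell_{xy}\ne0$, then
$\sigma_1=\sigma_2=0$.
\end{pro}

\begin{proof}
If one of $\sigma_1,\sigma_2$ vanishes, so does the other, by (\ref{R2}) and a
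derivative of (\ref{C}).

\medskip
{\sc Consequences of (\ref{S}).} Put $\gamma=\vp_{xy}/\ell_{xy}$. Differentiating the
first equation by $y$ and the third by $x$ gives
\begin{equation}\label{first}
d\log|h^2\ell_{xy}|=2\gamma\,d\vp .
\end{equation}
So $\gamma=\gamma(\vp)$. We introduce
\begin{gather*}
D_1=\vp_x^{-1}\partial_x,\quad D_2=\vp_y^{-1}\partial_y,\quad
U_1=u/\vp_x^2,\quad U_2=v/\vp_y^2,\\
\tau_i=D_i\ell,\quad \theta_i=1-\gamma\tau_i\quad(i=1,2),\qquad
\Gamma=1-\tau_1\tau_2 .
\end{gather*}
Then $\ell_{xy}=\Gamma\vp_x\vp_y$, so we may assume $\Gamma\tau_1\tau_2\ne0$. Comparing
the two expressions for $\ell_{xxy}$ in (\ref{S}) determines $\vp_{xx}$. We obtain
\begin{equation}\label{table}
\begin{aligned}
D_2\log|\vp_x|&=\gamma\Gamma,&
D_1\log|\vp_x|&=\gamma\Gamma+\tau_2-\tau_1-\tau_2U_1,\\
D_2\tau_1&=\Gamma\theta_1,& D_1\tau_1&=\Gamma(\theta_1-U_1),
\end{aligned}
\end{equation}
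and the same with the factors interchanged. In particular
$D_2U_1=-2\gamma\Gamma U_1$, $D_1U_2=-2\gamma\Gamma U_2$ and
$[D_1,D_2]=\gamma\Gamma(D_1-D_2)$. Applied to $\tau_2$, the last relation reduces to
$D_1\Gamma\,D_2\tau_2=D_2\Gamma\,D_1\tau_2$. Hence $d\tau_1\wedge d\tau_2=0$.

Since $D_1\tau_i\ne D_2\tau_i$, each $\tau_i$ is independent of $\vp$, and we may assume
$\theta_1\theta_2\ne0$. Write $d\tau_1=r\,d\tau_2$ with $r=r(\tau_1)\neq0$, and put
$J=\tau_1-r\tau_2$. Then (\ref{table}) gives
\begin{gather*}
U_1=\theta_1-r\theta_2=1-r-\gamma J,\qquad U_2=-U_1/r,\\
dU_1=-J\,d\gamma-r'\theta_2\,d\tau_1,\qquad
D_1\log|\vp_x|=\gamma\Gamma-\theta_2J .
\end{gather*}
Evaluating $dU_1$ on $D_2$ and on $D_1$, and using the symmetry, we find
\begin{gather}
\gamma'J=\Gamma\,(2\gamma U_1-r'\theta_1\theta_2),\label{ricc}\\
D_1\log|u|=\theta_2(\Gamma r'-2J),\qquad
D_2\log|v|=-\theta_1(\Gamma r'-2J)/r.\label{du}
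\end{gather}

Suppose $\gamma'\ne0$, so that $\gamma,\tau_1$ are coordinates. The right side of
(\ref{ricc}) is
$$\Gamma\big[-r'+\big(2-2r+r'(\tau_1+\tau_2)\big)\gamma-(2J+r'\tau_1\tau_2)\gamma^2\big].$$
Now $J=0$ would imply $r'=0$, $r=1$ and $U_1=0$. So $J\ne0$, and
$\gamma'=k_0+k_1\gamma+k_2\gamma^2$ with constants satisfying $k_0J=-\Gamma r'$ and
$k_2=(k_0+2)\tau_1\tau_2-2$. Thus $k_0=-2$ or $\tau_1\tau_2$ is constant. This leaves
three cases.

\medskip
{\sc Case 1:} $\gamma'\ne0$ and $k_0=-2$. Then $r'\ne0$, and $u,v$ are constant by
(\ref{du}). Put $S_1=\sigma_1\vp_x$, $S_2=\sigma_2\vp_y$, $S=S_1-S_2$ and
$\Sigma=(\sigma_1'+\sigma_2')/2$. By (\ref{first}), the mixed derivative of (\ref{C}) is
\begin{equation}\label{K}
2\gamma S=(\sigma_2'+2\rho_2)-(\sigma_1'+2\rho_1).
\end{equation}
By (\ref{R2}) and (\ref{R3}) we have $(p_1-1)\sigma_1''=-4Nu\sigma_1$ and
$(p_1-1)\rho_1'=2(p_1+1)u\sigma_1$. Put $\vartheta=(p_2-1)/(p_1-1)$. The $x$-derivative
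of (\ref{C}) and the two derivatives of (\ref{K}) become
\begin{gather*}
\theta_1S+\tau_1\Sigma+\frac{p_1+3}{p_1-1}U_1S_1=0,\\
\gamma'S+\gamma D_1S=2\vartheta U_1S_1,\qquad
\gamma'S+\gamma D_2S=-2\vartheta^{-1}U_2S_2 .
\end{gather*}
By (\ref{C}) and (\ref{K}) we have
$\sigma_1'=2\Sigma-\sigma_2'=\Sigma-\gamma S+\tau_1S_1-\tau_2S_2$. With (\ref{table})
this expresses $D_1S$ and $D_2S$ linearly in $S_1,S_2,\Sigma$. So we have three
homogeneous linear equations for $S_1,S_2,\Sigma$. For fixed $\tau_1$ their
determinant is a polynomial in $\gamma$. Up to sign, its constant term is
$$4\tau_1\Big[\big(1+\vartheta(1-r)\big)\Big(1+\frac{r-1}{\vartheta r}\Big)-1\Big]
=\frac{4\tau_1(1+\vartheta)(1-r)(\vartheta r-1)}{\vartheta r}.$$
As $r'\ne0$, the determinant is non-zero on a dense set. Hence $S_1=S_2=0$.

\medskip
{\sc Case 2:} $\gamma'\ne0$ and $\tau_1\tau_2=C$ is constant. Then $r=-\tau_1^2/C$, and
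(\ref{ricc}) reads $\gamma'=\Gamma(1/C-\gamma^2)$. Differentiating
$(\log|\tau_1|)_y=\Gamma(\ell_y/C-\gamma\vp_y)$ we get $(\log|\tau_1|)_{xy}=0$. With
$c=C/(C-1)\ne0,1$ we have $c\,\ell_{xy}=-\ell_x\ell_y$, so $h^{1/c}=X(x)+Y(y)$. The
first equation of (\ref{S}) becomes
$$\frac C{\tau_1^2}=1+\frac{X_{xx}}{(c-1)X_x^2}(X+Y)+\frac u{c(c-1)X_x^2}(X+Y)^2 .$$
This quadratic polynomial in $Y$ is a function of $X$ times a function of $Y$, and it
has the value $1$ at $Y=-X$. So it equals $P(-Y)/P(X)$ for a monic quadratic
polynomial $P$. With a dot for $d/dX$, it follows that
$$X_{xx}=(1-c)X_x^2\dot P/P,\qquad u=c(c-1)X_x^2/P,\qquad \dot u/u=(1-2c)\dot P/P.$$
The complex roots of $P$ are distinct. Otherwise $P=X^2$ after a translation. Then
$\vp_X$ is a constant multiple of $1/X-1/(X+Y)$, and $\gamma$ is constant.

Put $Z=c\,\sigma_1X_x$. Equation~\ref{C} reads $Z-c\,\sigma_2Y_y=(X+Y)(\rho_2-\rho_1)$.
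Its mixed derivative shows that $\dot\rho_1$ is a constant $\kappa$, and then
$Z+\kappa X^2$ is affine in $X$. We have $c\,\sigma_1'=\dot Z+(c-1)Z\dot P/P$, so
(\ref{R2}) becomes an identity of rational functions:
$$\kappa=2(c-1)\frac ZP-\frac1{Nc}\,\frac d{dX}\Big(\dot Z+(c-1)\frac{Z\dot P}P\Big).$$
There can be no double poles, so $Z=-\kappa P$ and $\sigma_1'=-\kappa\dot P$. Suppose
$\kappa\ne0$. Then the identity gives $2c-1=2/N\ne0$. By (\ref{R1}) the function $uA$
is affine in $X$, and by (\ref{R3}) the function $uA\dot P/P$ is constant. So $uA$
vanishes at both roots of $P$. Hence $A=0$ and $Z=0$, a contradiction. Therefore
$\kappa=0$ and $\sigma_1=0$.

\medskip
{\sc Case 3:} $\gamma$ is constant. Then $\omega=\vp-\gamma\ell$ satisfies
$\omega_{xy}=0$. Put $e_1(x)=\omega_x/u$, $e_2(y)=\omega_y/v$ and
$$E=e_1\partial_x+e_2\partial_y=(\theta_1D_1-r\theta_2D_2)/U_1 .$$
Then $E\vp=1$ and $E\tau_1=0$. Since $e_1\vp_x=\theta_1/U_1$ depends on $\tau_1$ only,
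$$e_1'=-E\log|\vp_x|=\theta_1\theta_2J/U_1-\gamma\Gamma .$$
This expression is symmetric in the two factors, so $e_1'=e_2'$ is a constant $k$.
Next, $(E\ell)_x=\tau_1(k\vp_x+E\vp_x)=0$, and likewise for $y$, so $E\ell$ is constant.
The function $u_0=ue_1^2=\theta_1^2/U_1$ of $x$ is $E$-invariant, hence a non-zero
constant. So is $v_0=ve_2^2$.

Choose $\xi,\zeta$ with $\partial_\xi=e_1\partial_x$ and $\partial_\zeta=e_2\partial_y$.
Then $\vp_\xi=u_0+\gamma\ell_\xi$ and $\vp_\zeta=v_0+\gamma\ell_\zeta=1-\vp_\xi$. In these
coordinates the sum of the first two equations of (\ref{S}) gives $E\ell=\gamma+k$.
Therefore
\begin{equation}\label{hom}
u_0+v_0=1-\gamma^2-\gamma k,\qquad
\ell_{\xi\zeta}=(1-\gamma^2)\ell_\xi^2-(k+2\gamma u_0)\ell_\xi+u_0(1-u_0).
\end{equation}

Now keep $\ell,u,v$ fixed. By means of $A'=2\sigma_1$, $B'=2\sigma_2$ and (\ref{R1}),
regard (\ref{C}) and the two equations (\ref{R3}) as a linear system for complex
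functions $A/e_1^2$ and $B/e_2^2$. Its solution space is invariant under $E$.
Equation~\ref{R3} has constant coefficients in $\xi$, with characteristic polynomial
\begin{equation}\label{char}
(\nu+k)\big(4Nu_0+(p_1-1)\nu(\nu+2k)\big).
\end{equation}
The numbers $0$ and $-2k$ are roots only if $k=0$. This root is then simple and
corresponds to constant $A$. So if there is a solution with $\sigma_1\ne0$, there is
one where $A/e_1^2$ and $B/e_2^2$ are non-zero multiples of $e^{\nu\xi}$ and
$e^{\nu\zeta}$, for a complex $\nu$ with $\nu(\nu+2k)\ne0$. We show that this is
impossible.

Put $\hat\sigma_i=\sigma_i/e_i$. Equation~\ref{R1} gives $\rho_i=-\alpha_i\hat\sigma_i$,
where
\begin{equation}\label{alpha}
\alpha_1=\frac{2u_0}{\nu+2k}+\frac{p_1}N(\nu+k)
\end{equation}
and similarly for $\alpha_2$. By (\ref{C}) we have $\ell_\xi=\alpha_1+bt$, where
$t=\hat\sigma_2/(\hat\sigma_1+\hat\sigma_2)$ and $b=E\ell-\alpha_1-\alpha_2$. Hence
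$\ell_{\xi\zeta}=b\nu t(1-t)$ and $b\ne0$. We compare this quadratic polynomial in
$\ell_\xi$ with (\ref{hom}). The leading coefficients show that $\gamma^2\ne1$ and
$b=-c\nu$, where $c=1/(1-\gamma^2)$. The sums of the roots and the discriminants give
\begin{equation}\label{roots}
2\alpha_1=c\,(2\gamma u_0+k+\nu),\qquad \nu^2=k^2-4u_0v_0 .
\end{equation}
Thus $\nu+k\ne0$, and (\ref{char}) determines $u_0$. Equating the two values of
$\alpha_1$, and likewise of $\alpha_2$, we get
$$(p_i-1)(\nu+2k)(2+c\gamma\nu)=2(\nu+k)(Nc-2)\qquad(i=1,2).$$
Since $\gamma$ is real, $c\notin(0,1)$. As $N\ge4$, this gives $Nc\ne2$. It follows that
$p_1=p_2$ and $u_0=v_0=-\beta\nu(\nu+2k)$ with $\beta=(N-2)/(8N)>0$.

By (\ref{roots}) we can write $k=u_0(m+1/m)$ and $\nu=u_0(m-1/m)$, where $m^2\ne1$ and
$3m^2+1\ne0$. The two values of $\alpha_1$ and the first equation of (\ref{hom}) give,
respectively,
\begin{gather*}
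2\beta(m^2-1)=-c\gamma m(1+\gamma m),\\
\beta(m^2-1)(3m^2+1)=-cm\big(2m+\gamma(m^2+1)\big).
\end{gather*}
Elimination of $\beta$ yields $(1-\gamma m)\big(4m+\gamma(3m^2+1)\big)=0$. If the first
factor vanishes, then $\beta=-c^2\gamma^2<0$. If the second vanishes, then
$8\beta=-c\gamma^2=1-c$, which means $Nc=2$. Both are impossible.
\end{proof}

\section{Constant $\lambda$: The complete and the compact case}

\begin{pro}\label{constant}
Let $\mu>-1/N$, let $\lambda$ be constant and $dF\ne0$, and assume that $V$ does not
vanish identically. Then Type IV does not occur, and in Type I the function $f$
depends on one factor only. For $\mu=0$ the latter holds in Type II as well.
\end{pro}

\begin{proof}
By Corollary~\ref{potential} we have $V\in\E_s$ with $s=(1+N\mu)^{-1/2}>0$. In
particular $V$ is not constant.

\medskip
{\sc Type I.} We may assume that the pair $(\ell,\vp)$ depends on both factors. If
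$\ell$ were a function on one factor and $\vp$ on the other, (\ref{V}) would make $V$
constant. So $d_1\vp\ne0$, $d_1\ell=\tau\,d_1\vp$ and $d_2\ell=\tau^{-1}d_2\vp$ for a
constant $\tau\neq0$. By (\ref{lambda}), $\lambda_\tau$ is a function on $M_2$ and also a
function of $\vp$. It is therefore constant, and $V\in\E_\tau\cap\E_s$. This forces
$s=\tau$ or $s=1/\tau$. Hence $\log f=\ell-s\vp$ depends on one factor.

\medskip
{\sc Type IV.} Put $t=\log|X/Y|$, $\mathcal A=|X|^{-2\delta}A$ and
$\mathcal B=|Y|^{-2\delta}B$. Then
$$h^{-2}\wh\Delta t=c_1(X-Y)+2c_0+\frac{c_2}X-\frac{c_2}Y
-2\delta(\mathcal A-\mathcal B)-\frac{X-Y}{X+Y}(\mathcal A+\mathcal B).$$
We integrate the equations for $A$ and $B$. With constants $A_0,B_0,C$, the function
$|XY|(X+Y)^{-1}\wh\Delta t$ equals
$$\begin{array}{ll}
B_0e^{\delta t}\big((2\delta-1)X+(2\delta+1)Y\big)
-A_0e^{-\delta t}\big((2\delta+1)X+(2\delta-1)Y\big)&(\delta\ne0,\frac12),\\[3pt]
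2c_0(X+Y)-(X-Y)(c_0t+C)&(\delta=0),\\[3pt]
|XY|^{1/2}\big(c_2(Y/X-X/Y)-2c_2t-C\big)&(\delta=\frac12).
\end{array}$$
In each case $\wh\Delta t$ extends to an analytic function of $t\in\R$. It is either
zero or unbounded at both ends. But $2\wh\Delta\vp=V'$ is a non-zero element of $\E_s$,
so it tends to $0$ as $\vp\to-\infty$. This is a contradiction.

\medskip
{\sc Type II, $s=1$.} In case (a) with $\gamma=0$ we have $\kappa=0$, and (\ref{V})
gives
$$V=(N+1)\big(2C(a+b)+k(b^2-a^2)-|da|^2-|db|^2\big),$$
which is constant. For $\gamma\ne0$ we evaluate (\ref{V}) on a slice
$M_1\times\{\text{point}\}$. In case (a), $V/h^2$ is there a combination of the powers
$(a+b)^j$ with $-2\le j\le1$, where $j=1$ occurs only if $\kappa\ne0$, hence $c=2$. So
$V$ is a combination of functions $e^{\nu\vp}$ with
$\nu\in\{2\gamma,\ \gamma+1/\gamma,\ 2/\gamma,\ \pm5/\sqrt2\}$. None of these is $2$,
so $V\notin\E_1$. In case (b), $V$ is $e^{2\gamma\vp}$ times a polynomial in $\vp$.
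Hence $\gamma=1$ and $f=w$.
\end{proof}

\begin{cor}\label{complete} {\rm (Complete solitons)}

Let $\ol g$ be a complete Riemannian gradient Ricci soliton with non-constant potential
$F$, and let $\ol g=f^{-2}(g_1+g_2)$ on some open set. Near each generic point of this
set one of the following holds:
\begin{enumerate}
\item $f$ depends on one factor only.
\item $\ol g$ is a warped product with Einstein fibre over a curve or a surface, and
$F$ is a function on the base.
\end{enumerate}
\end{cor}

\begin{proof}
By analyticity $dF\ne0$ on a dense set. Suppose that $V$ vanishes on an open set. Then
$\wh\Delta\vp=0$ there and $\lambda=0$, by (\ref{V}) and (\ref{lambda}). The first
equation means $\ol\Delta F=|dF|^2_{\ol g}$. By the trace of (\ref{qe}) the scalar
curvature is then $-|dF|^2_{\ol g}$. But a complete steady gradient soliton has
non-negative scalar curvature \cite{Ch}, \cite{Zh}. So Proposition~\ref{constant}
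applies. The remaining Types III and V give (2) by Remark (3) after
Theorem~\ref{main}.
\end{proof}

\begin{cor}\label{compact} {\rm (The compact case)}

Let $M_1,M_2$ be compact Riemannian manifolds. If $\ol g=f^{-2}(g_1+g_2)$ is a Ricci
soliton or a quasi-Einstein metric on $M_1\times M_2$, then $f$ depends on one factor
only.
\end{cor}

\begin{proof}
A compact Ricci soliton is a gradient soliton \cite{Pe}. For constant $F$ the assertion
is the Riemannian case of \cite[Cor.~3.4]{KR}, so let $F$ be non-constant. Then $\vp$ is
not $\wh g$-harmonic, so $V$ is a non-zero element of $\E_s$.

It is well known that $\lambda>0$. Indeed, for $\lambda\le0$ Equation~\ref{mono} makes
$e^{-2\vp/s}\wh\Delta\vp$ a non-decreasing function of $\vp$. It is non-negative at the
minimum of $\vp$ and non-positive at the maximum, so it would vanish. Thus
$\ol\Ric+\ol\nabla^2F$ is positive definite, and the fundamental group is finite
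\cite{Lo}. We may assume that $M_1,M_2$ are simply connected. In particular
$n_1,n_2\ge2$.

The volume form ${\rm vol}_1$ of $M_1$ is $g$-parallel. So $h^{-n_1-1}{\rm vol}_1$ is a
conformal Killing form of length $1/h$ for the analytic metric $\wh g$. Such forms
satisfy an elliptic equation \cite{Se}. Therefore $h$, $f$, $g$ and the splitting are
analytic.

A local solution of $\nabla^2a=(C-ka)g_1$ corresponds to a parallel section $(1,a,da)$
of an analytic connection, so it extends to $M_1$. If it is not constant, then
$\int(\Delta a)^2=n_1k\int|da|^2$ gives $k>0$. The same holds on $M_2$. This excludes
Type V. It also excludes Type II, where $\kappa=0$ and both $k$ and $-k$ would be
positive. In Type III choose a positive combination $H$ of $H_1,H_2$ that depends on
both factors and is not a constant multiple of $\rho_1+\rho_2$. Apply
Proposition~\ref{easy} to the solution $(\log H,0)$. Then $\kappa=0$, since otherwise
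$\rho_1+\rho_2=\kappa H$, and we reach the same contradiction.

By Proposition~\ref{constant}, $f$ depends on one factor on some open set. By
analyticity it does so everywhere.
\end{proof}

{\sc Remark:} Example~\ref{examples}(2) shows that Corollary~\ref{compact} fails for
almost solitons.

\end{document}
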